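\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\bD}{\partial\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short blow-up analysis on the disk]{A short blow-up analysis of conformal metrics of the disk with prescribed curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a blowing-up sequence of conformal metrics $e^{u_n}|dz|^2$ on the disk, with convergent Gaussian and geodesic curvatures and with bounded area and length. Jevnikar, L\'opez-Soriano, Medina and Ruiz proved that it consists of a single bubble at a boundary point, and that this point satisfies a nonlocal condition. We give a short and self-contained proof of their theorem, for curvatures of arbitrary sign. It rests on two linear estimates for the trace-free Hessian of $e^{-u_n/2}$, and it needs no classification of entire solutions, no neck analysis and no linearized problem. It also shows that the error term tends to zero in $C^{0,\alpha}$ for all $\alpha<1$, rather than for $\alpha<1/2$.
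\end{abstract}

\maketitle

\section{Introduction}

Which functions are the Gaussian curvature of a metric in a given conformal class? This question, studied by Kazdan and Warner \cite{KW}, is hardest on the round sphere, where it is known as the Nirenberg problem. There the conformal group is not compact and sequences of solutions may concentrate. For a positive curvature $K$ they can do so only at points where $\nabla K$ and $\Delta K$ vanish \cite{CGY}, and this fact underlies much of the existence theory.

\medskip

On the unit disk $\D$ one can prescribe both the Gaussian curvature $K$ and the geodesic curvature $h$ of the boundary. The metric $e^u|dz|^2$ has these curvatures when
\begin{equation}\label{gg}
\left\{\begin{array}{ll}
-\Delta u = 2Ke^u & \text{in }\D,\\[1mm]
\dfrac{\partial u}{\partial \nu}+2 = 2he^{u/2}\quad & \text{on }\bD.
\end{array}\right.
\end{equation}
Every solution satisfies the Gauss--Bonnet identity
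\begin{equation}\label{GB}
\int_{\D}Ke^u+\int_{\bD}he^{u/2}=2\pi .
\end{equation}

Blow-up for \eqref{gg} was analyzed in \cite{GL,DLMR} when $K=0$. The general case is due to Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{JLMR}. Their result is the compactness input in Ruiz's computation of the degree of the problem \cite{Ruiz}, and their argument is adapted to a perturbed problem with $K<0$ in \cite{LRR}. Blowing-up solutions are constructed in \cite{BMP}. For positive curvatures, Struwe \cite{Struwe} obtains a related description along a gradient flow, by means of energy bounds. For constant positive coefficients in a half-ball, uniform convergence to the bubble is proved in \cite{BLLP} by a neck analysis.

\medskip

The purpose of this paper is to give a simpler proof of the main result of \cite{JLMR}, which we obtain in the following slightly stronger form.

\begin{theorem}\label{main}
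Let $u_n$ solve
\begin{equation}\label{ggn}
\left\{\begin{array}{ll}
-\Delta u_n = 2K_ne^{u_n} & \text{in }\D,\\[1mm]
\dfrac{\partial u_n}{\partial \nu}+2 = 2h_ne^{u_n/2}\quad & \text{on }\bD,
\end{array}\right.
\end{equation}
with $K_n\to K$ in $C^2(\oD)$ and $h_n\to h$ in $C^2(\bD)$. Suppose that $\sup u_n\to+\infty$ and
\begin{equation}\label{mass}
\int_{\D}e^{u_n}+\int_{\bD}e^{u_n/2}\le C .
\end{equation}
Then there are points $a_n\in\D$, with $\e_n:=1-|a_n|\to0$, having the following properties. Let $p\in\bD$ be any accumulation point of $a_n$. Along a subsequence with $a_n\to p$, the point $p$ is the unique blow-up point: $u_n\to-\infty$ locally uniformly in $\oD\setminus\{p\}$. Moreover:
\begin{enumerate}
\item[i)] $h(p)^2+K(p)>0$ and $h(p)+\sqrt{h(p)^2+K(p)}>0$. In particular, $K(p)\le0$ implies $h(p)>\sqrt{-K(p)}$.

\item[ii)] For large $n$, put $p_n:=a_n/|a_n|$ and
$$\hat k_n:=K_n(p_n),\qquad \hat h_n:=h_n(p_n),\qquad \hat\phi_n:=\hat h_n+\sqrt{\hat h_n^2+\hat k_n}.$$
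Then $u_n=u_{a_n}+\psi_n$, where
$$u_{a_n}(z):=2\log\left\{\frac{2\hat\phi_n(1-|a_n|^2)}{\hat\phi_n^2|1-\overline{a}_nz|^2+\hat k_n|z-a_n|^2}\right\}$$
and
$$\|\psi_n\|_{C^{0,\alpha}(\oD)}\le C_{\alpha,\beta}\,\e_n^{\beta-\alpha}\qquad\text{whenever }0<\alpha<\beta<1 .$$

\item[iii)] Let $H$ be the harmonic extension of $h$ to $\D$, and let $\Phi:=H+\sqrt{H^2+K}$, which by i) is defined near $p$. Then
$$\nabla\Phi(p)=0 .$$
\end{enumerate}
\end{theorem}

The proof in \cite{JLMR}, the only one we are aware of, follows the established route for Liouville equations. It combines a minimal mass lemma of Brezis--Merle type \cite{BM}, the selection of bubbles and neck estimates of \cite{LS,LMR}, the classification of solutions in the plane and the half-plane \cite{CL,LZ,Zhang}, a global pointwise estimate in the style of \cite{Li,BCLT}, the nondegeneracy of the bubbles, and an asymptotic evaluation of singular integrals. None of these is used here.

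\medskip

Instead we work with
$$w:=e^{-u/2},\qquad Q:=\frac{w_{zz}}{w}.$$
For a bubble, $w$ is a quadratic polynomial and $Q=0$. In general, $Q$ solves a \emph{linear} first order boundary value problem whose data are $e^u\nabla K$ and $e^{u/2}h_\tau$. By \eqref{mass} these data are bounded in $L^1$, whatever the signs of the curvatures, and so $Q$ is bounded in $L^q$ for all $q<2$ (Lemma \ref{lemQ}). On the other hand, the $L^1$ norm of $w_{zz}$ controls the uniform distance from $w$ to the quadratic polynomials (Lemma \ref{lemKorn}). These two facts force concentration at a single boundary point, which in turn gives $Q\to0$ in $L^1$. Since $\|Q\|_{L^1}$ is conformally invariant, the second fact can be applied again after a M\"obius transformation, and this yields the profile on the whole disk at once. Finally, iii) is the Kazdan--Warner identity combined with the mean value property of harmonic functions.

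\medskip

The ingredients have a history. The function $-2Q=u_{zz}-\frac12u_z^2$ is the classical Schwarzian of the metric, which is holomorphic when $K$ is constant. Nagasaki and Suzuki \cite{NS} used it, together with the linear equation for $e^{-u/2}$, to study blow-up in the Gelfand problem. It is the basis of the classification results in \cite{HW,GM,JWZ}. The use of the trace-free Hessian of $w$ goes back to Obata \cite{Obata}, and Cai and Shouman \cite{CS} recently used it, with the formulation \eqref{eqw} below, to treat constant curvatures on the disk. Lemma \ref{lemKorn} is a special case of Smith's representation formulas \cite{Smith} (see also \cite{DG}), and we include the standard proof. Lemma \ref{lemNorm} is a variant of Hersch's normalization \cite{Hersch}, and the two vector fields in Section \ref{sec:proof} are those of \cite{JLMR}. Our contribution is to combine these tools into a direct proof for variable curvatures.

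\begin{remarks}$ $
\begin{enumerate}
\item In \cite{JLMR} the theorem is stated with $a_n\to p$, a passage to a subsequence being understood, and with $\|\psi_n\|_{C^{0,\alpha}}\to0$ for $\alpha<1/2$. Theorem \ref{main} contains that statement. The subsequence is unavoidable, because for constant curvatures $u_{a_n}$ is a solution for every choice of $a_n$.
\item If $K$ and $h$ are positive, \eqref{mass} follows from \eqref{GB}. If $K<0$, there are blowing-up sequences with diverging area and length \cite{LMR}.
\item Since $H_\nu=(-\Delta)^{1/2}h$ on $\bD$, the condition in iii) depends on $h$ nonlocally. The proof in Section \ref{sec:proof} explains why $H$ appears: the length element of a bubble is a multiple of the Poisson kernel.
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} contains the two linear estimates. In Section \ref{sec:blowup} we show that $Q_n\to0$ in $L^1$. Assertions i) and ii) are proved in Section \ref{sec:error}, and iii) in Section \ref{sec:proof}.

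\medskip

{\bf Notations.}
We identify $\R^2$ with $\C$, and $\nu=z$, $\tau=iz$ are the unit normal and tangent vectors of $\bD$. Subscripts $z$ and $\bar z$ denote the Wirtinger derivatives. Thus $X\cdot\nabla g=2\re(Xg_z)$ for a vector field $X$ and a real function $g$. Solutions are classical, so they belong to $C^2(\oD)\cap C^3(\D)$. We write $H_n$ for the harmonic extension of $h_n$. Since $h_n\to h$ in $C^2(\bD)$, we have $H_n\to H$ in $C^1(\oD)$. Positive constants $c$, $C$, and those implicit in $O(\cdot)$, may depend on the given sequence and on $\alpha$, $\beta$, but not on $n$.

\section{Preliminaries}\label{sec:prelim}

In this section $u$ is a fixed solution of \eqref{gg}, with $K$ and $h$ of class $C^2$.

\subsection{A change of unknown}

In terms of $w=e^{-u/2}$, problem \eqref{gg} reads
\begin{equation}\label{eqw}
w\Delta w-|\nabla w|^2=K\quad\text{in }\D,\qquad w-w_\nu=h\quad\text{on }\bD .
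\end{equation}
We introduce two measures on $\oD$,
$$m:=e^u\,dA+e^{u/2}\,ds,\qquad \mu:=\frac1{2\pi}\big(Ke^u\,dA+he^{u/2}\,ds\big),$$
where $dA$ is area in $\D$ and $ds$ is arc length on $\bD$. By \eqref{GB}, $\mu(\oD)=1$. Green's formula for the Neumann problem gives
\begin{equation}\label{green}
\log w(z)=\text{const}+\int_{\oD}G(z,\zeta)\,d\mu(\zeta),\qquad G(z,\zeta):=\log\big(|z-\zeta|\,|1-\bar\zeta z|\big).
\end{equation}
Recall that $|z-\zeta|\le|1-\bar\zeta z|$ for $z,\zeta\in\oD$.

For a conformal automorphism $f$ of $\D$, set
$$w^f:=\frac{w\circ f}{|f'|},\qquad\text{so that}\quad (w^f)^g=w^{f\circ g}.$$
The metric $(w^f)^{-2}|dz|^2$ is the pull-back of $w^{-2}|dz|^2$. Hence it has the same area and length, and $w^f$ solves \eqref{eqw} with data $K\circ f$ and $h\circ f$. Write $f'=(cz+d)^{-2}$ and differentiate $w^f=|cz+d|^2\,w\circ f$ twice. The first order terms cancel, and we get $(w^f)_{zz}/w^f=(f')^2\,Q\circ f$. Therefore
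\begin{equation}\label{inv}
\big\|(w^f)_{zz}/w^f\big\|_{L^1(\D)}=\|Q\|_{L^1(\D)} .
\end{equation}
Every automorphism is a rotation followed by one of the maps
$$f_a(z):=\frac{a+z}{1+\bar az},\quad a\in\D;\qquad f_a^{-1}=f_{-a},\qquad |f_a'(z)|=\frac{1-|a|^2}{|1+\bar az|^2}.$$

Let $\cP$ be the real span of $1$, $\re z$, $\im z$ and $|z|^2$. This space is invariant under translations and dilations. Its elements can be written as
$$P=P_{\lambda,t}+\re(Bz),\qquad P_{\lambda,t}(z):=\lambda\,\frac{1+|z|^2}2+t\,\frac{1-|z|^2}2,$$
with $\lambda,t\in\R$ and $B\in\C$. They satisfy $P_{zz}=0$ in $\D$ and $P-P_\nu=t$ on $\bD$. If $\lambda>0$ and $\lambda+t>0$, then $P_{\lambda,t}$ is a positive solution of \eqref{eqw} with $K=\lambda^2-t^2$ and $h=t$, and
\begin{equation}\label{arealength}
\int_{\D}P_{\lambda,t}^{-2}=\frac{2\pi}{\lambda(\lambda+t)},\qquad \int_{\bD}P_{\lambda,t}^{-1}=\frac{2\pi}{\lambda}.
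\end{equation}

\subsection{A Pohozaev identity and an estimate for $Q$}

We say that a field $X:\oD\to\C$ is \emph{tangent} if $\re(\bar zX)=0$ on $\bD$.

\begin{lemma}\label{lemPoh}
For every tangent field $X\in C^1(\oD)$,
\begin{equation}\label{poh}
-8\re\int_{\D}X_{\bar z}\,Q=\int_{\D}e^u\,X\cdot\nabla K+2\int_{\bD}e^{u/2}(X\cdot\tau)\,h_\tau .
\end{equation}
\end{lemma}

For holomorphic $X$ the left-hand side vanishes, and \eqref{poh} is the Kazdan--Warner identity of the problem.

\begin{proof}
Applying $\partial_z$ to $4(ww_{z\bar z}-w_zw_{\bar z})=K$ gives $4w^2Q_{\bar z}=K_z$. In polar coordinates, $z^2\partial_z^2=D^2-D$ with $D=\frac12(r\partial_r-i\partial_\theta)$, so that $2\im(z^2w_{zz})=(w-rw_r)_\theta$. Thus
$$Q_{\bar z}=\tfrac14e^uK_z\quad\text{in }\D,\qquad \im(z^2Q)=\tfrac12e^{u/2}h_\tau\quad\text{on }\bD .$$
Now take real parts in Stokes' formula $\int_{\D}(XQ)_{\bar z}=\frac12\int_{\bD}zXQ$, using that $X=iz\,(X\cdot\tau)$ on $\bD$.
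\end{proof}

\begin{lemma}\label{lemQ}
Let $0<\beta<1$ and $q:=2/(1+\beta)$. For every $p\in\bD$,
$$\|Q\|_{L^q(\D)}\le C_\beta\big(\|\nabla K\|_\infty+\|h_\tau\|_\infty\big)\int_{\oD}|z-p|^\beta\,dm,$$
where $C_\beta$ depends only on $\beta$.
\end{lemma}

\begin{proof}
We argue by duality. Let $g\in C_c^\infty(\D;\C)$ with $\|g\|_{L^{q'}}\le1$, and let
$$F(z):=\frac1\pi\int_{\D}\frac{g(\zeta)}{z-\zeta}\,dA(\zeta)$$
be its Cauchy transform, so that $F$ is smooth and $F_{\bar z}=g$. Since $1<q<2$, H\"older's inequality and scaling give, for all $z,z'\in\C$,
$$|F(z)|\le C,\qquad |F(z)-F(z')|\le\frac1\pi\Big\|\frac{z-z'}{(z-\cdot)(z'-\cdot)}\Big\|_{L^q(\C)}=C|z-z'|^\beta .$$
Define
$$Y(z):=F(z)-z^2\,\overline{F(1/\bar z)}.$$
The second term is holomorphic near $\oD$, so $Y_{\bar z}=g$. On $\bD$ we have $\bar zY=\bar zF-z\overline F$, so $Y$ is tangent. The bounds on $F$ give $|Y(p)|\le C$ and $|Y(z)-Y(p)|\le C|z-p|^\beta$ in $\oD$.

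As $\bar p\,Y(p)$ is purely imaginary, $X(z):=Y(z)-\bar p\,Y(p)\,z$ is again a tangent field with $X_{\bar z}=g$, and it satisfies $|X(z)|\le C|z-p|^\beta$. Inserting $X$ in \eqref{poh} and taking the supremum over $g$ proves the lemma.
\end{proof}

\subsection{Recovering a function from its trace-free Hessian}

The next lemma does not involve the equation.

\begin{lemma}\label{lemKorn}
There is a bounded complex kernel $\kappa$ on $\oD\times\oD$, continuous off the diagonal, such that every real $v\in C^2(\oD)\cap C^3(\D)$ satisfies
\begin{equation}\label{rep}
v-\re\int_{\D}\kappa(\cdot,\zeta)\,v_{zz}(\zeta)\,dA(\zeta)\in\cP .
\end{equation}
For such functions, the following hold.
\begin{enumerate}
\item[a)] For every disk $D\subset\D$ we have $\dist_{L^\infty(D)}(v,\cP)\le C\|v_{zz}\|_{L^1(D)}$, with an absolute constant $C$.
\item[b)] If $v_n$ is bounded in $L^\infty(\D)$ and $(v_n)_{zz}$ is bounded in $L^q(\D)$ for some $q>1$, then a subsequence of $v_n$ converges uniformly in $\oD$.
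\end{enumerate}
\end{lemma}

\begin{proof}
The point is that all third derivatives of $v$ are first derivatives of $S:=v_{zz}$ or of $\overline S$. For $z,y\in\D$ put $\xi:=y-z$ and $\varphi(s):=v(z+s\xi)$. Then $\varphi'''(s)=2\re\big(\xi^3S_z+3\xi^2\bar\xi S_{\bar z}\big)(z+s\xi)$. Taylor's formula
$$\varphi(0)=\varphi(1)-\varphi'(1)+\tfrac12\varphi''(1)-\tfrac12\int_0^1s^2\varphi'''(s)\,ds$$
therefore becomes
$$v(z)=L_y(z)+\re\big(\xi^2S(y)\big)-\re\int_0^1s\,\big(\xi^3\partial_y+3\xi^2\bar\xi\,\partial_{\bar y}\big)\big[S(z+s(y-z))\big]\,ds .$$
Here $L_y(z):=v(y)-2\re(\xi v_z(y))+|\xi|^2v_{z\bar z}(y)$, which belongs to $\cP$ as a function of $z$.

Fix a real $\chi\in C_c^\infty(\D)$ with $\int\chi=1$. Multiply by $\chi(y)$, integrate by parts in $y$, and substitute $\zeta=z+s(y-z)$. This gives \eqref{rep} with
$$\kappa(z,\zeta):=\chi(\zeta)(\zeta-z)^2+\int_0^1E\Big(z,\,z+\frac{\zeta-z}{s}\Big)\frac{ds}{s},$$
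where
$$E(z,y):=\partial_y(\xi^3\chi)+3\partial_{\bar y}(\xi^2\bar\xi\chi).$$
The function $E$ is smooth, vanishes for $y\notin\D$, and satisfies $|E|\le C|y-z|^2$. Hence only $s\ge|\zeta-z|/2$ contributes to the last integral. It follows that this integral is continuous for $\zeta\ne z$, and that it is bounded by $C\int_{|\zeta-z|/2}^1|\zeta-z|^2s^{-3}\,ds\le2C$.

Assertion a) is immediate for $D=\D$, and it is invariant under translations and dilations. For b), the map $z\mapsto\kappa(z,\cdot)$ is continuous from $\oD$ to $L^{q'}(\D)$, by dominated convergence. So the integrals in \eqref{rep} are uniformly bounded and equicontinuous, and the remaining parts of $v_n$ are bounded in the finite-dimensional space $\cP$.
\end{proof}

\section{A blow-up analysis}\label{sec:blowup}

From now on the assumptions of Theorem \ref{main} are in force, and $w_n$, $Q_n$, $m_n$, $\mu_n$ are the objects associated with $u_n$. By \eqref{mass}, the measures $m_n$ and $|\mu_n|$ have bounded mass. Lemma \ref{lemQ} with $\beta=1/3$ then gives
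\begin{equation}\label{Qbound}
\|Q_n\|_{L^{3/2}(\D)}\le C .
\end{equation}

\begin{proposition}\label{propQ}
We have $\eta_n:=\|Q_n\|_{L^1(\D)}\to0$.
\end{proposition}

\begin{proof}
The assumptions are inherited by subsequences, so it is enough to prove this along a subsequence. We shall find a subsequence and a point $p\in\bD$ such that
\begin{equation}\label{onepoint}
u_n\to-\infty\quad\text{locally uniformly in }\oD\setminus\{p\}.
\end{equation}
Then $\int|z-p|^{1/3}dm_n\to0$ by \eqref{mass}, and Lemma \ref{lemQ} gives the result.

\medskip

\emph{Step 1: passing to the limit.} Let $M_n:=\max w_n$ and $W_n:=w_n/M_n$. Since $(W_n)_{zz}=Q_nW_n$, by \eqref{Qbound} and Lemma \ref{lemKorn} b) we may assume that
$$W_n\to W\ \text{ uniformly in }\oD,\qquad \mu_n\rightharpoonup\mu\ \text{ as measures on }\oD .$$
Here $W\ge0$, $\max W=1$, and $\mu$ is a signed measure with $\mu(\oD)=1$. By \eqref{mass} we have $M_n\ge c$, while $\min w_n\to0$. So the set $Z:=\{W=0\}\subset\oD$ is not empty.

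By \eqref{green}, $\log W_n$ is a constant $c_n$ plus a function bounded in $L^1(\D)$. Looking at a small disk where $W>1/2$, we see that $c_n$ is bounded. Fatou's lemma gives $\log W\in L^1(\D)$, so $W$ does not vanish identically on any disk.

Differentiating \eqref{green} we find $2(W_n)_z=W_n\int\Gamma(\cdot,\zeta)\,d\mu_n(\zeta)$, where
$$\Gamma(z,\zeta):=\frac1{z-\zeta}-\frac{\bar\zeta}{1-\bar\zeta z},\qquad|\Gamma(z,\zeta)|\le\frac2{|z-\zeta|}.$$
The map $\zeta\mapsto\Gamma(\cdot,\zeta)$ is continuous from $\oD$ to $L^1(\D)$. Hence, in the sense of distributions in $\D$,
\begin{equation}\label{Wz}
2W_z=W\int_{\oD}\Gamma(\cdot,\zeta)\,d\mu(\zeta).
\end{equation}

\emph{Step 2: the zeros of $W$ are double.} Fix $p\in Z$. For $0<r<1$ let
$$\ell_r(z):=p+r(z-p),\qquad D_r:=\ell_r(\D),\qquad s(r):=\sup_{D_r}W>0,\qquad V_r:=\frac{W\circ\ell_r}{s(r)} .$$
Note that $D_r$ is a disk of radius $r$ contained in $\D$, whether $p$ is an interior or a boundary point. By Lemma \ref{lemKorn} a), \eqref{Qbound} and H\"older's inequality,
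$$\dist_{L^\infty(D_r)}(W_n,\cP)\le Cr^{2/3}\sup_{D_r}W_n .$$
Letting $n\to\infty$ we get $\dist_{L^\infty(\D)}(V_r,\cP)\le Cr^{2/3}$. So every sequence $r\to0$ has a subsequence along which $V_r$ converges uniformly to some $P\in\cP$, with $P(p)=0$ and $\max_{\oD}P=1$.

To identify $P$, we rescale \eqref{Wz}:
$$2(V_r)_z=V_r\int_{\oD}r\,\Gamma(\ell_r(\cdot),\zeta)\,d\mu(\zeta).$$
We have $|r\Gamma(\ell_r(z),\zeta)|\le2/|z-\ell_r^{-1}(\zeta)|$, so these kernels are bounded in $L^1(\D)$, uniformly in $r$ and $\zeta$. For $\zeta\ne p$ they tend to $0$ uniformly as $r\to0$. For $\zeta=p$ they equal $1/(z-p)+O(r)$ if $p\in\D$, and $2/(z-p)$ if $p\in\bD$. By dominated convergence,
$$2(z-p)P_z=\gamma P,\qquad\gamma:=\begin{cases}\mu(\{p\})&\text{if }p\in\D,\\ 2\mu(\{p\})&\text{if }p\in\bD.\end{cases}$$
Writing $P=A|z-p|^2+\re(B(z-p))$, this says that $2A|z-p|^2+B(z-p)=\gamma P$. The right-hand side is real, so $B=0$. Since $P\not\equiv0$, it follows that $\gamma=2$. The constant $A>0$ is determined by $\max P=1$. We conclude that
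\begin{equation}\label{double}
V_r\to A|z-p|^2\ \text{ uniformly as }r\to0,\qquad
\mu(\{p\})=\begin{cases}2&\text{if }p\in\D,\\ 1&\text{if }p\in\bD.\end{cases}
\end{equation}
In particular, $Z$ is finite.

\medskip

\emph{Step 3: counting the zeros.} Take any $p\in Z$. By \eqref{double},
$$\frac{s(r/2)}{s(r)}=\sup_{D_{1/2}}V_r\to\frac14\qquad\text{as }r\to0 .$$
Hence $s(r)\le Cr$ for $r=2^{-j}$, and for these radii $\int_{D_r}W^{-2}\ge\pi r^2/s(r)^2\ge c$. Thus $W^{-2}$ is not integrable. On the other hand, Fatou's lemma and \eqref{mass} give
$$\int_{\D}W^{-2}\le\liminf M_n^2\int_{\D}e^{u_n}\le C\liminf M_n^2 .$$
So $M_n\to\infty$, and $u_n=-2\log(M_nW_n)\to-\infty$ locally uniformly in $\oD\setminus Z$. Consequently $\mu$ is supported in $Z$, and by \eqref{double}
$$1=\mu(\oD)=2\,\#(Z\cap\D)+\#(Z\cap\bD).$$
Therefore $Z$ consists of one boundary point, which proves \eqref{onepoint}.
\end{proof}

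\section{Estimate of the error term}\label{sec:error}

We return to the whole sequence, and we first choose the points $a_n$.

\begin{lemma}\label{lemNorm}
For each $n$ there is $a_n\in\D$ such that $\tilde w_n:=w_n^{f_{a_n}}$ satisfies $\int_{\bD}z\,\tilde w_n=0$.
\end{lemma}

\begin{proof}
Since $\int_{\bD}w_n^{f_a}\ge2\pi\min w_n/(1-|a|^2)$, this integral attains its minimum at some $a=a_n\in\D$. Rotations do not affect the integral, so $b\mapsto\int_{\bD}\tilde w_n^{f_b}$ has a minimum at $b=0$. Changing variables,
$$\int_{\bD}\tilde w_n^{f_b}=\int_{\bD}\tilde w_n\,|f_{-b}'|^2=\int_{\bD}\tilde w_n\,\big(1+4\re(\bar bz)+O(|b|^2)\big),$$
and the term linear in $b$ must vanish.
\end{proof}

\begin{proposition}\label{propProfile}
We have $c\le\tilde w_n\le C$, and there are numbers $\lambda_n$ such that
$$\tilde w_n=P_{\lambda_n,H_n(a_n)}+O(\eta_n)\quad\text{uniformly in }\oD .$$
\end{proposition}

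\begin{proof}
Let $N_n:=\max\tilde w_n$. By \eqref{inv} and Lemma \ref{lemKorn} a),
$$\tilde w_n=P_{\lambda_n,t_n}+\re(B_nz)+R_n,\qquad\|R_n\|_{L^\infty}+\|(R_n)_{zz}\|_{L^1}\le C\eta_nN_n .$$
Lemma \ref{lemNorm} gives $B_n=O(\eta_nN_n)$. To find $t_n$, we integrate the boundary condition $\tilde w_n-(\tilde w_n)_\nu=h_n\circ f_{a_n}$ and use the mean value property of $H_n\circ f_{a_n}$:
$$2\pi H_n(a_n)=2\pi t_n+\int_{\bD}\big(R_n-(R_n)_\nu\big).$$
Two integrations by parts show that, for any real $R\in C^2(\oD)$,
$$\int_{\bD}R_\nu=4\int_{\D}z^2R_{zz}+4\int_{\bD}R-8\int_{\D}R .$$
Hence $t_n=H_n(a_n)+O(\eta_nN_n)$, and so
\begin{equation}\label{almost}
\tilde w_n=P_{\lambda_n,H_n(a_n)}+O(\eta_nN_n).
\end{equation}
It remains to bound $\tilde w_n$. Recall that $\eta_n\to0$ and that $H_n(a_n)$ is bounded.

Suppose that $N_n\to\infty$ along a subsequence. Then \eqref{almost} and $\max\tilde w_n/N_n=1$ force $\tilde w_n/N_n\to(1+|z|^2)/2$ uniformly. So the area and the length of the metrics tend to zero, contradicting \eqref{GB}. Thus $N_n\le C$.

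Suppose that $\min\tilde w_n\to0$ along a subsequence. By \eqref{almost}, a further subsequence of $\tilde w_n$ converges uniformly to a polynomial $P\ge0$ that vanishes at some $z_0\in\oD$. Then $P\le C|z-z_0|$, so $\int_{\D}P^{-2}=\infty$. This contradicts \eqref{mass}, by Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}, i) and ii)}

Let $\rho_n(z):=|1-\overline a_nz|\ge\e_n$. Since $w_n=\tilde w_n^{f_{-a_n}}$, Proposition \ref{propProfile} gives
\begin{equation}\label{point}
e^{u_n/2}\le C\,\frac{\e_n}{\rho_n^2}\qquad\text{in }\oD .
\end{equation}
In particular $e^{u_n/2}\le C/\e_n$, so $\e_n\to0$. From now on $n$ is large. Since $\rho_n=\big|p_n-|a_n|z\big|$, we have
$$\e_n+|z-p_n|\le3\rho_n .$$
Thus \eqref{point} shows that, along a subsequence with $a_n\to p$, we have $u_n\to-\infty$ locally uniformly in $\oD\setminus\{p\}$. Moreover, integrating \eqref{point} we obtain, for each $\beta\in(0,1)$,
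\begin{equation}\label{moments}
\int_{\D}\rho_n^{2\beta}e^{u_n}\le C\e_n^{2\beta},\qquad\int_{\oD}\rho_n^\beta\,dm_n\le C\e_n^\beta .
\end{equation}

Fix $\beta\in(0,1)$. Lemma \ref{lemQ}, applied at the point $p_n$, now gives $\eta_n\le C\e_n^\beta$. Also $H_n(a_n)=\hat h_n+O(\e_n)$. Therefore
\begin{equation}\label{prof}
\tilde w_n=P_{\lambda_n,\hat h_n}+O(\e_n^\beta).
\end{equation}
Evaluating on $\bD$ and at the origin, we see that $\lambda_n$ and $\lambda_n+\hat h_n$ lie between two positive constants.

The value of $\lambda_n$ is determined by the Gauss--Bonnet identity. We have $|K_n-\hat k_n|\le C\rho_n^\beta$ and $|h_n-\hat h_n|\le C\rho_n^\beta$. So \eqref{GB}, \eqref{moments}, \eqref{prof} and \eqref{arealength} give
\begin{align*}
2\pi&=\hat k_n\int_{\D}\tilde w_n^{-2}+\hat h_n\int_{\bD}\tilde w_n^{-1}+O(\e_n^\beta)\\
&=\frac{2\pi\hat k_n}{\lambda_n(\lambda_n+\hat h_n)}+\frac{2\pi\hat h_n}{\lambda_n}+O(\e_n^\beta),
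\end{align*}
that is, $\lambda_n^2=\hat h_n^2+\hat k_n+O(\e_n^\beta)$. Hence $\hat\lambda_n:=(\hat h_n^2+\hat k_n)^{1/2}$ is real, it equals $\lambda_n+O(\e_n^\beta)$, and
$$\hat\lambda_n\ge c,\qquad\hat\phi_n=\hat\lambda_n+\hat h_n\ge c .$$
Passing to the limit along a subsequence with $a_n\to p$, we obtain i).

\medskip

Next, set
\begin{equation}\label{bubble}
\hat P_n:=P_{\hat\lambda_n,\hat h_n}=\frac{\hat\phi_n^2+\hat k_n|z|^2}{2\hat\phi_n},\qquad\text{so that}\quad e^{-u_{a_n}/2}=\hat P_n^{\,f_{-a_n}} .
\end{equation}
Then $\psi_n=u_n-u_{a_n}=-2\log(\tilde w_n/\hat P_n)\circ f_{-a_n}$, and \eqref{prof} yields
\begin{equation}\label{sup}
\|\psi_n\|_{L^\infty(\D)}\le C\e_n^\beta .
\end{equation}

It remains to estimate the $C^{0,\alpha}$ seminorm, for $0<\alpha<\beta$. By \eqref{bubble}, $u_{a_n}$ solves \eqref{gg} with the constant curvatures $\hat k_n$ and $\hat h_n$. Let $\hat\mu_n$ be the corresponding measure. By \eqref{sup} and $\e_n\le\rho_n$, we have $|\mu_n-\hat\mu_n|\le C\rho_n^\beta\,m_n$. The inequality $\log(1+x)\le x^\alpha/\alpha$ implies
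$$|G(z,\zeta)-G(z',\zeta)|\le\frac2\alpha\,|z-z'|^\alpha\big(|z-\zeta|^{-\alpha}+|z'-\zeta|^{-\alpha}\big).$$
Applying \eqref{green} to both solutions, we deduce that
$$[\psi_n]_{C^{0,\alpha}(\oD)}\le C\sup_{z\in\oD}\int_{\oD}\frac{\rho_n(\zeta)^\beta}{|z-\zeta|^\alpha}\,dm_n(\zeta).$$
By \eqref{moments}, the region $|z-\zeta|\ge\e_n$ contributes at most $C\e_n^{\beta-\alpha}$. So does the region $|z-\zeta|<\e_n$, because $\rho_n^\beta e^{u_n}\le C\e_n^{\beta-2}$ and $\rho_n^\beta e^{u_n/2}\le C\e_n^{\beta-1}$ by \eqref{point}. This proves ii). \qed

\section{Conclusion of the proof of Theorem \ref{main}}\label{sec:proof}

Assertion iii) is the limit of the following estimate.

\begin{proposition}\label{propCond}
For every $\beta\in(1/2,1)$,
$$\nabla K_n(a_n)+2\hat\phi_n\nabla H_n(a_n)=O(\e_n^{2\beta-1}).$$
\end{proposition}

\begin{proof}
Let $X$ be either of the holomorphic tangent fields
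$$X(z)=iz,\qquad X(z)=\frac{p_n-\overline p_nz^2}{1-|a_n|^2}.$$
Both satisfy $|X|\le C\rho_n/\e_n$, and their values at $a_n$ are $ia_n$ and $p_n$, respectively. On $\bD$ we have $(X\cdot\tau)(h_n)_\tau=X\cdot\nabla H_n$, so Lemma \ref{lemPoh} gives
$$\int_{\D}e^{u_n}\,X\cdot\nabla K_n+2\int_{\bD}e^{u_n/2}\,X\cdot\nabla H_n=0 .$$
We replace $\nabla K_n$ by the constant vector $\nabla K_n(a_n)$, and then $u_n$ by $u_{a_n}$. By $|z-a_n|\le\rho_n\le2$, \eqref{sup} and \eqref{moments}, the total error is at most
$$\frac C{\e_n}\int_{\D}\rho_n^2e^{u_n}+\frac{C\e_n^\beta}{\e_n}\int_{\oD}\rho_n\,dm_n\le C\e_n^{2\beta-1}.$$
Thus
\begin{equation}\label{frozen}
\int_{\D}e^{u_{a_n}}\,X\cdot\nabla K_n(a_n)+2\int_{\bD}e^{u_{a_n}/2}\,X\cdot\nabla H_n=O(\e_n^{2\beta-1}).
\end{equation}

These integrals can be computed exactly. Let $g\in C(\oD)$ be harmonic in $\D$. Change variables by $f_{a_n}$ and recall \eqref{bubble}. Since $\hat P_n$ is radial, the mean value property of $g\circ f_{a_n}$ and \eqref{arealength} give
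$$\int_{\D}e^{u_{a_n}}g=\frac{2\pi}{\hat\lambda_n\hat\phi_n}\,g(a_n),\qquad\int_{\bD}e^{u_{a_n}/2}g=\frac{2\pi}{\hat\lambda_n}\,g(a_n).$$
Both $X\cdot\nabla K_n(a_n)$ and $X\cdot\nabla H_n=2\re\big(X(H_n)_z\big)$ are harmonic, because $X$ and $(H_n)_z$ are holomorphic. So \eqref{frozen} becomes
$$X(a_n)\cdot\big(\nabla K_n(a_n)+2\hat\phi_n\nabla H_n(a_n)\big)=O(\e_n^{2\beta-1}).$$
The two values of $X(a_n)$ are orthogonal and their lengths tend to $1$, which proves the proposition.
\end{proof}

Along a subsequence with $a_n\to p$ we have $\hat\phi_n\to\Phi(p)$, and Proposition \ref{propCond} gives $\nabla K(p)+2\Phi(p)\nabla H(p)=0$. Since
$$\nabla\Phi=\frac{\nabla K+2\Phi\nabla H}{2\sqrt{H^2+K}}\qquad\text{near }p,$$
we conclude that $\nabla\Phi(p)=0$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
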